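# A Short Proof of the Spectral Efficiency Scaling Laws in Dense Random Wireless Networks with Multiple Receive Antennas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Baccelli, and Heath determined how the ergodic spectral efficiency of a Poisson network scales when the number of receive antennas grows as a power of the link density. They found one law for receivers that know only their own channel, and another for receivers that also cancel their nearest interferers. This paper proves both laws at once by an elementary argument. The lower bound applies Markov's inequality to a weighted count of the interferers. The upper bound cuts the plane into twice as many sectors as the receiver needs antennas, and keeps one interferer per sector. No Laplace transform, distribution of the $n$th nearest interferer, or special-function inequality is used. The bounds have explicit constants and hold for every density, every number of antennas, and every number of cancelled interferers.

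## I. Introduction

When uncoordinated links share a spectrum, adding links lowers the rate of each. Receive antennas can offset this loss by strengthening the desired signal and by removing nearby interferers. How many antennas are needed depends on the channel state information at the receiver (CSIR).

Much of the early work on this question used transmission capacity. With $N_{\rm r}$ antennas and path-loss exponent $\alpha$, the admissible density grows as $N_{\rm r}^{2/\alpha}$ under maximum ratio combining (MRC) [2] and as $N_{\rm r}^{1-2/\alpha}$ under zero-forcing [3]. Jindal, Andrews, and Weber [4] obtained linear growth by combining the two. At fixed density, Govindasamy, Bliss, and Staelin [5] found that the signal-to-interference ratio (SIR) of the optimal linear receiver grows as $N_{\rm r}^{\alpha/2}$.

Lee, Baccelli, and Heath [1] considered the ergodic spectral efficiency. Their main result, Theorems 2 and 4 of [1], concerns an interference-limited network of density $\lambda$ with $N_{\rm r}=c\lambda^\beta$. The rate per link is $\Theta(\log_2(1+\lambda^{\beta-\alpha/2}))$ under MRC. It is $\Theta(\log_2(1+\lambda^{\frac{\alpha}{2}(\beta-1)}))$ under zero-forcing successive interference cancellation (ZF-SIC).

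Their proof consists of four separate estimates. These use Hamdi's integral formula [6], Laplace transforms of the interference, the law of the distance to the $L$th nearest interferer, a hypergeometric integral, and inequalities for ratios of Gamma functions. The transform approach was extended to multiple transmit antennas in [7]. A different method, based on the law of large numbers, appears in [8], but it requires a bounded path loss and leads to different laws.

We keep the model of [1] and replace the four estimates by two counting arguments. The contributions are these.

- We show that a receiver cancelling its $L$ nearest interferers has a rate within constant factors of $\log_2(1+N_{\rm r}(L+1)^{\alpha/2-1}\lambda^{-\alpha/2})$, uniformly in $\lambda$, $N_{\rm r}$, and $L$.
- Setting $L=0$ and $L=N_{\rm r}-1$ gives the two laws of [1] for all $\alpha>2$ and $\beta\ge0$. Small fixed arrays need no separate treatment, whereas the lower bounds computed in [1] require $N_{\rm r}>1$ for MRC and $N_{\rm r}>\alpha/2$ for ZF-SIC.
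- As by-products, we determine the rate up to an additive constant and recover the law for correlated antennas.

The closest earlier argument is in [4], which bounds the means of the SIR and of its reciprocal through the ordered interferer distances and ratios of Gamma functions. Together with Jensen's inequality, those estimates would give the ZF-SIC law for large arrays. That route to the lower bound fails when $L\le\alpha/2-1$, and in particular for MRC, because the mean interference is then infinite. Our weighted count always has a finite mean, given by one integral of a power.

Three ideas are borrowed. Separating near from far interferers before applying Markov's inequality is standard in transmission capacity analysis [9]; we merge the two parts into a single count and compare it with $L+1$. Bounding the mean SIR through finitely many uncancelled interferers comes from [4]; selecting them by sector removes the ordered distances. The passage from the mean SIR to the rate by Jensen's inequality is as in [1]. No result of [1] is assumed, and its exact integral formulas are neither needed nor rederived.

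Section II fixes the model, and Section III contains the whole proof. Section IV gives the two by-products, and Section V concludes.

## II. Model

This section recalls the setting of [1], as seen from a typical receiver.

### A. Network Model

The transmitters form a homogeneous Poisson point process (PPP) of density $\lambda$ in the plane. Each has a receiver placed independently and uniformly in the surrounding annulus with radii $1$ and $R_{\rm d}>1$. We put the typical receiver at the origin and write $d_0\in[1,R_{\rm d}]$ for its link distance. By Slivnyak's theorem, its interferers form a PPP of density $\lambda$ independent of $d_0$. Their distances are $d_1<d_2<\cdots$.

We use three textbook properties of a PPP [10].

1. *Campbell's formula:* $\mathbb E\sum_{j\ge1} f(d_j)=2\pi\lambda\int_0^\infty f(t)\,t\,{\rm d}t$ for measurable $f\ge0$.
2. *Thinning:* keeping each point independently with probability $p$ gives a PPP of density $p\lambda$.
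3. *Void probability:* a region of area $a$ is empty with probability $e^{-\lambda a}$.

### B. Signal Model

Transmitters have one antenna and a common power, and receivers have $N_{\rm r}$ antennas. Received power decays as $d^{-\alpha}$ with $\alpha>2$. The fading vectors $\mathbf h_0,\mathbf h_1,\ldots\in\mathbb C^{N_{\rm r}}$ have independent $\mathcal{CN}(0,1)$ entries and are independent of the locations. As in Theorems 2 and 4 of [1], the noise power is zero.

Projecting the received signal on $\mathbf w=\mathbf h_0/\|\mathbf h_0\|$ gives the gains

$$H=\|\mathbf h_0\|^2,\qquad G_j=|\mathbf w^*\mathbf h_j|^2\quad(j\ge1).$$

Here $H$ is a sum of $N_{\rm r}$ independent unit-mean exponential variables. Given $\mathbf h_0$, the $G_j$ are independent unit-mean exponential variables, because $\mathbf w$ is a unit vector. Hence $H$, the $G_j$, and the locations are mutually independent.

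### C. Sum Spectral Efficiency

After the $L$ nearest interferers are removed, the residual interference, the SIR, and the sum spectral efficiency per unit area are

$$I_L=\sum_{j>L}G_jd_j^{-\alpha},\qquad {\rm SIR}_L=\frac{Hd_0^{-\alpha}}{I_L},\qquad C_\Sigma(L)=\lambda\,\mathbb E\log_2(1+{\rm SIR}_L).\tag{1}$$

*1) Direct CSIR:* The MRC receiver projects on $\mathbf w$ and cancels nothing, so $C_\Sigma^{\rm mrc}=C_\Sigma(0)$.

*2) Local CSIR:* The ZF-SIC receiver of [1] uses the first column of the unitary QR factor of $[\mathbf h_0,\ldots,\mathbf h_L]$, which is $\mathbf w$ up to a phase. It is assumed to subtract the $L$ nearest interferers perfectly. The scaling law in [1] is for $L=N_{\rm r}-1$, so $C_\Sigma^{\rm sic}=C_\Sigma(N_{\rm r}-1)$.

We write $f=\Theta(g)$ if $f/g$ lies between two positive constants for all large $\lambda$.

## III. Direct and Local CSIR

We first bound $C_\Sigma(L)$ for arbitrary parameters, and then read off the two laws.

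### A. Analytical Characterization

**Theorem 1.** *For $\lambda>0$ and integers $N_{\rm r}\ge1$ and $L\ge0$, let*

$$x=\frac{N_{\rm r}(L+1)^{\frac\alpha2-1}}{(\pi\lambda)^{\frac\alpha2}}.$$

*Then*

$$\frac14\log_2(1+c_1x)\;\le\;\frac{C_\Sigma(L)}{\lambda}\;\le\;\log_2(1+c_2x),\tag{2}$$

*where $c_1=\frac12\left(\frac{\alpha-2}{2\alpha R_{\rm d}^2}\right)^{\alpha/2}$ and $c_2=2(2e)^{\alpha/2}\,\Gamma\!\left(1+\frac\alpha2\right)$.*

*Proof.* Put $m=L+1$.

*Lower bound.* For $r>0$, consider the weighted count

$$S=\#\{j\ge1:d_j\le r\}+\sum_{j\ge1:\,d_j>r}G_j\left(\frac{r}{d_j}\right)^{\alpha}.$$

By Campbell's formula,

$$\mathbb E S=\pi\lambda r^2+2\pi\lambda r^\alpha\int_r^\infty t^{1-\alpha}\,{\rm d}t=\frac{\alpha}{\alpha-2}\,\pi\lambda r^2 .$$

If $S<m$, then at most $L$ interferers lie within distance $r$. All of them are cancelled, so $r^\alpha I_L\le S<m$. Markov's inequality therefore gives

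$$\mathbb P\left[I_L\ge mr^{-\alpha}\right]\le\mathbb P[S\ge m]\le\frac{\alpha\pi\lambda r^2}{(\alpha-2)m}.\tag{3}$$

The gain $H$ is distributed as the $N_{\rm r}$th arrival time of a unit-rate Poisson process on the half-line. Markov's inequality for the number of arrivals in $[0,sN_{\rm r}]$ gives

$$\mathbb P[H\le sN_{\rm r}]\le s\qquad(s>0).\tag{4}$$

Choose $r^2=\frac{(\alpha-2)m}{2\alpha\pi\lambda}$ and $s=\frac12$, so that the right sides of (3) and (4) both equal $\frac12$. Since $H$ and $I_L$ are independent, with probability at least $\frac14$ we have

$${\rm SIR}_L\ge\frac{N_{\rm r}}{2}\cdot\frac{r^\alpha}{mR_{\rm d}^{\alpha}}=c_1x .$$

This proves the lower bound.

*Upper bound.* Cut the plane into $2m$ equal sectors at the origin. In sector $i$, select the nearest interferer with $G_j\ge1$, and call its distance $\rho_i$. The interferers with $G_j\ge1$ form a PPP of density $\lambda/e$, so $\mathbb P[\rho_i>t]=\exp\left(-\frac{\pi\lambda t^2}{2em}\right)$. Thus $\rho_i^2$ is exponential with mean $\frac{2em}{\pi\lambda}$, and

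$$\mathbb E\rho_i^\alpha=\Gamma\!\left(1+\frac\alpha2\right)\left(\frac{2em}{\pi\lambda}\right)^{\alpha/2}.$$

Fewer than $m$ interferers are cancelled, so there is a set $\mathcal J$ of $m$ sectors whose selected interferers all remain. By the inequality between the harmonic and arithmetic means,

$$\frac1{I_L}\le\frac{1}{\sum_{i\in\mathcal J}\rho_i^{-\alpha}}\le\frac1{m^2}\sum_{i\in\mathcal J}\rho_i^\alpha\le\frac1{m^2}\sum_{i=1}^{2m}\rho_i^\alpha .\tag{5}$$

Since $d_0\ge1$, and $H$ has mean $N_{\rm r}$ and is independent of the $\rho_i$, it follows that

$$\mathbb E\,{\rm SIR}_L\le\frac{2N_{\rm r}}{m}\,\mathbb E\rho_1^\alpha=c_2x .$$

Jensen's inequality for the concave function $\log_2(1+t)$ gives the upper bound. ∎

The proof also explains the form of $x$. Cancellation clears a disk whose radius $r$ is of order $\sqrt{m/\lambda}$. What remains is comparable to $m$ interferers on its boundary, so the SIR is of order $N_{\rm r}r^\alpha/m$.

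### B. Scaling Law

Because $N_{\rm r}$ is an integer, we state the hypothesis as $N_{\rm r}=\Theta(\lambda^\beta)$. This includes $N_{\rm r}=c\lambda^\beta$ for any $c>0$, with any rounding to a positive integer.

**Theorem 2 (Scaling laws with direct and local CSIR; [1, Theorems 2 and 4]).** *Let $\alpha>2$, $\beta\ge0$, and $N_{\rm r}=\Theta(\lambda^\beta)$. As $\lambda\to\infty$,*

$$\frac{C_\Sigma^{\rm mrc}}{\lambda}=\Theta\!\left(\log_2\!\left(1+\lambda^{\beta-\frac\alpha2}\right)\right),\qquad \frac{C_\Sigma^{\rm sic}}{\lambda}=\Theta\!\left(\log_2\!\left(1+\lambda^{\frac\alpha2(\beta-1)}\right)\right).$$

*Proof.* For $L=0$, we have $x=N_{\rm r}(\pi\lambda)^{-\alpha/2}=\Theta(\lambda^{\beta-\alpha/2})$. For $L=N_{\rm r}-1$, we have $x=\left(\frac{N_{\rm r}}{\pi\lambda}\right)^{\alpha/2}=\Theta(\lambda^{\frac\alpha2(\beta-1)})$. The function $\log_2(1+y)$ is increasing, concave, and zero at $y=0$. Hence, for all $k,y>0$,

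$$\min(1,k)\log_2(1+y)\le\log_2(1+ky)\le\max(1,k)\log_2(1+y).$$

Both laws now follow from (2). ∎

The main result is now proved, including the regimes in which the rate per link tends to zero. Two other receivers are covered with no further calculation.

**Example 1:** Suppose that the receiver may delete any $L$ terms of $\sum_{j\ge1}G_jd_j^{-\alpha}$, chosen with knowledge of all channels. Inequality (5) holds whichever terms are deleted, so the upper bound in (2) is unchanged. Deleting the $L$ largest terms leaves at most $I_L$, so that rule also satisfies the lower bound. Cancelling the nearest interferers is therefore optimal among such rules up to a constant factor.

**Example 2:** Partial zero-forcing of the $L\le N_{\rm r}-1$ nearest interferers gives the SIR in (1), with $H$ a sum of $N_{\rm r}-L$ independent unit-mean exponentials [4, Lemma 1]. Theorem 1 then applies with $N_{\rm r}-L$ in place of $N_{\rm r}$. Taking $L=\lfloor N_{\rm r}/2\rfloor$ yields the ZF-SIC law, which confirms a remark in [1].

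## IV. Effects of the Path-Loss Exponent and Antenna Correlation

The two refinements in this section are not needed for Theorem 2.

### A. Effect of the Path-Loss Exponent

A $\Theta$ statement does not identify the coefficient of $\log_2\lambda$, which is where the multiplicative gain $\alpha/2$ discussed in [1] appears. Using (3) and (4) at all levels removes the factor $\frac14$ from (2) and determines this coefficient.

**Corollary 1 (Bounded gap).** *In the setting of Theorem 1, $C_\Sigma(L)/\lambda\ge\log_2(1+c_3x)$ with $c_3=(2/e)^{1+\alpha/2}c_1$. Hence $|C_\Sigma(L)/\lambda-\log_2(1+x)|$ is bounded by a constant depending only on $\alpha$ and $R_{\rm d}$.*

*Proof.* See Appendix A. ∎

In particular, when $N_{\rm r}=\Theta(\lambda^\beta)$,

$$\frac{C_\Sigma^{\rm mrc}}{\lambda}=\left(\beta-\frac\alpha2\right)\log_2\lambda+O(1)\quad\text{for }\beta\ge\frac\alpha2,$$

$$\frac{C_\Sigma^{\rm sic}}{\lambda}=\frac\alpha2(\beta-1)\log_2\lambda+O(1)\quad\text{for }\beta\ge1 .$$

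### B. Antenna Correlation Effect

Following [1], replace every $\mathbf h_j$ by $\mathbf C^{1/2}\mathbf h_j$, where $\mathbf C$ is a deterministic correlation matrix. Let its nonzero eigenvalues be $\mu_1\ge\cdots\ge\mu_q>0$, and put $\kappa=\mu_1/\mu_q$.

**Corollary 2 (Correlated antennas).** *With $x=q(\pi\lambda)^{-\alpha/2}$,*

$$\frac14\log_2\!\left(1+\frac{c_1x}{\kappa}\right)\le\frac{C_\Sigma^{\rm mrc}}{\lambda}\le\log_2(1+\kappa c_2x).$$

*Proof.* See Appendix B. ∎

If $q=\Theta(\lambda^\beta)$ and $\kappa$ stays bounded, the MRC law is therefore unchanged. This is Corollary 1 of [1], with an explicit condition on the eigenvalues, which are treated there as constants.

## V. Conclusion

The two scaling laws of Lee, Baccelli, and Heath are the cases $L=0$ and $L=N_{\rm r}-1$ of one non-asymptotic estimate. Its lower bound rests on the mean of a weighted count, and its upper bound on the probability that a sector is empty. Since so little of the Poisson structure is used, the argument may also help with scheduled or clustered networks, where the Laplace transform of the interference is hard to obtain.

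## Appendix A: Proof of Corollary 1

With $m=L+1$, define

$$A=\frac{H}{N_{\rm r}},\qquad B=\frac{\alpha\pi\lambda}{(\alpha-2)m}\left(\frac{m}{I_L}\right)^{2/\alpha}.$$

Since $d_0\le R_{\rm d}$, we have ${\rm SIR}_L\ge2^{1+\alpha/2}c_1x\,AB^{\alpha/2}$.

By (4), $\mathbb P[A\le s]\le s$. By (3) with $r^2=\frac{(\alpha-2)ms}{\alpha\pi\lambda}$, also $\mathbb P[B\le s]\le s$. The negative parts of $\ln A$ and $\ln B$ therefore each have mean at most $\int_0^\infty e^{-u}\,{\rm d}u=1$. The positive parts are integrable, because $\mathbb EA=1$ and, by (5), $\mathbb EB^{\alpha/2}<\infty$. Thus

$$\mathbb E\ln\left(AB^{\alpha/2}\right)\ge-1-\frac\alpha2 .$$

For $k>0$, the function $u\mapsto\log_2(1+ke^u)$ is convex and increasing. Jensen's inequality gives

$$\frac{C_\Sigma(L)}{\lambda}\ge\log_2\!\left(1+2^{1+\alpha/2}c_1x\,e^{-1-\alpha/2}\right)=\log_2(1+c_3x).$$

Finally, $c_3\le1\le c_2$. Together with (2), this shows that $C_\Sigma(L)/\lambda-\log_2(1+x)$ lies in $[\log_2c_3,\log_2c_2]$. ∎

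## Appendix B: Proof of Corollary 2

Let $H'$ be the squared norm of the projection of $\mathbf h_0$ on the range of $\mathbf C$. It is a sum of $q$ independent unit-mean exponentials. The direct gain is $\mathbf h_0^*\mathbf C\mathbf h_0=\theta H'$, where $\theta\in[\mu_q,\mu_1]$.

The MRC vector $\mathbf w=\mathbf C^{1/2}\mathbf h_0/\|\mathbf C^{1/2}\mathbf h_0\|$ is a unit vector in the range of $\mathbf C$, so $\eta=\mathbf w^*\mathbf C\mathbf w\in[\mu_q,\mu_1]$. Given $\mathbf h_0$, the variables $G_j'=|\mathbf w^*\mathbf C^{1/2}\mathbf h_j|^2/\eta$ are independent unit-mean exponentials. They are therefore independent of $H'$.

The SIR equals

$$\frac{\theta}{\eta}\cdot\frac{H'd_0^{-\alpha}}{\sum_{j\ge1}G_j'd_j^{-\alpha}}.$$

The first factor lies in $[1/\kappa,\kappa]$. The second is distributed as ${\rm SIR}_0$ with $q$ uncorrelated antennas. By the proof of Theorem 1, it is at least $c_1x$ with probability at least $\frac14$, and its mean is at most $c_2x$. The lower bound follows at once, and the upper bound follows from Jensen's inequality. ∎
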